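\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Jp}{\mathcal{J}_p}
\newcommand{\dom}{\operatorname{Dom}}

\begin{document}

\title{A short proof of the Hynd--Lindgren theorems on the least Rayleigh quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi$ be a strictly convex, degree $p$ homogeneous functional with compact sublevel sets on a Banach space. Hynd and Lindgren proved that if the least value of $\Phi(u)/\|u\|^p$ is simple, then rescaled inverse iterates and rescaled $p$-curves of maximal slope converge, either to zero or to a minimizer of this quotient. We give a short and elementary proof of both theorems in their original generality. The argument estimates a single trajectory and never passes to the limit in an equation, so it needs no compactness or uniqueness theory for solutions. Convexity is used only to see that $\Phi$ is positive away from the origin.
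\end{abstract}

\section{Introduction}

The idea of this note can already be seen for matrices. Suppose $A$ is symmetric and positive definite, and that its least eigenvalue $\sigma$ is simple. If $Au_k=u_{k-1}$ for $k\in\N$, then $w_k:=\sigma^ku_k$ satisfies
$$
\sigma\|w_k\|^2\le Aw_k\cdot w_k=\sigma\, w_{k-1}\cdot w_k\le \sigma\|w_{k-1}\|\|w_k\|.
$$
Hence $\|w_k\|$ decreases to some $L\ge0$, and $Aw_k\cdot w_k\rightarrow\sigma L^2$. If $L>0$, the only possible cluster points are therefore the two eigenvectors $\pm w$ for $\sigma$ of length $L$. The same line also gives $w_{k-1}\cdot w_k\ge0$, so the sequence cannot jump from near $w$ to near $-w$. It must then converge. We will see that this reasoning works in any Banach space, and that it has a counterpart in continuous time.

Our setting is that of R. Hynd and E. Lindgren \cite{HL}. Fix $p\in(1,\infty)$, put $q=p/(p-1)$, and let $X$ be a real Banach space with norm $\|\cdot\|$. The functional $\Phi:X\rightarrow[0,\infty]$ is convex and lower semicontinuous, its sublevel sets are compact, it is strictly convex on $\dom(\Phi):=\{\Phi<\infty\}$, and
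$$
\Phi(0)=0,\qquad \Phi(tu)=t^p\Phi(u)\quad(t>0,\; u\in X).
$$
We leave aside the trivial case $\dom(\Phi)=\{0\}$, so that
$$
\lambda_p:=\inf_{u\neq0}\frac{p\Phi(u)}{\|u\|^p}\qquad\text{and}\qquad\mu_p:=\lambda_p^{\frac1{p-1}}
$$
are finite. By a {\it minimizer} we mean a vector $u\neq0$ at which this infimum is attained.

\begin{defn}
We call $\lambda_p$ {\it simple} when any two minimizers are linearly dependent.
\end{defn}

Write $\partial\Phi(u)$ for the set of $\xi\in X^*$ such that $\Phi(y)\ge\Phi(u)+\langle\xi,y-u\rangle$ for all $y\in X$, and write $\Jp(u)$ for the corresponding set with $\frac1p\|\cdot\|^p$ in place of $\Phi$. {\it Inverse iteration} is the scheme
\begin{equation}\label{InverseIt}
\partial\Phi(u_k)-\Jp(u_{k-1})\ni0,\quad k\in\N.
\end{equation}
The first main result of \cite{HL} describes its solutions for large $k$.

\begin{thm}[Hynd--Lindgren]\label{InvItThm}
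Let $\lambda_p$ be simple, let $u_0\in X$, and let $(u_k)_{k\in\N}$ solve \eqref{InverseIt}. There is $w\in\dom(\Phi)$ such that
$$
\mu_p^ku_k\rightarrow w\quad\text{and}\quad\Phi(\mu_p^ku_k)\rightarrow\Phi(w)
$$
as $k\rightarrow\infty$. When $w\neq0$, this limit is a minimizer, and
$$
\frac{p\Phi(u_k)}{\|u_k\|^p}\rightarrow\lambda_p,\qquad\frac{\|u_{k-1}\|}{\|u_k\|}\rightarrow\mu_p.
$$
\end{thm}

The second concerns the doubly nonlinear evolution $\Jp(\dot v(t))+\partial\Phi(v(t))\ni0$. It is stated for $p$-curves of maximal slope, which are generalized solutions that need not be differentiable (Definition \ref{CurveDef}).

\begin{thm}[Hynd--Lindgren]\label{DNEthm}
Let $\lambda_p$ be simple, and let $v$ be a $p$-curve of maximal slope for $\Phi$ that starts in $\dom(\Phi)$. There is $w\in\dom(\Phi)$ such that
$$
e^{\mu_pt}v(t)\rightarrow w\quad\text{and}\quad\Phi(e^{\mu_pt}v(t))\rightarrow\Phi(w)
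$$
as $t\rightarrow\infty$. When $w\neq0$, this limit is a minimizer, and
$$
\frac{p\Phi(v(t))}{\|v(t)\|^p}\rightarrow\lambda_p.
$$
\end{thm}

\begin{rem}
Our proofs remain valid if both convexity assumptions are replaced by the weaker condition that $\Phi(u)>0$ for $u\neq0$.
\end{rem}

These theorems extend the results of \cite{HLiter,HLflow} for the $p$-Laplacian; inverse iteration for that operator goes back to R. Biezuner, G. Ercole and E. Martins \cite{BEM}. The proofs in \cite{HL} first establish uniqueness of solutions that start at a minimizer (Corollaries 3.4 and 4.8 there). They also establish compactness of families of solutions, by means of the theorems of Alaoglu, Arzel\`a--Ascoli and Helly (Lemmas 3.5 and 4.9). These facts are combined with projections onto rays (Propositions 2.5 and 2.6) to obtain two sign lemmas (Lemmas 3.6 and 4.10), which are then applied inductively.

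We know of no other proof in this generality. Ercole \cite{Ercole} proves subsequential convergence of normalized inverse iterates, for continuous single valued operators and a uniformly convex energy space, and notes that simplicity leaves at most two cluster points. L. Bungert and M. Burger \cite{BB} survey related flows and quote Theorem \ref{DNEthm} from \cite{HL}. S. Shimoyama \cite{Shimoyama} studies the $\omega$-limit sets of a different evolution, the mirror flow in $L^p$ with $p\ge2$.

All of the steps of \cite{HL} listed above are replaced here by one lemma on cluster points and two inequalities. The first inequality, \eqref{NoJump}, prevents the iterates from jumping between $w$ and $-w$. The second, \eqref{Excess}, bounds the excess of the Rayleigh quotient by the loss of rescaled energy.

Several ingredients are borrowed, although we prove each of them. Estimate \eqref{Squeeze} comes from Lemma 3.1 of \cite{HL}, and our Lemma \ref{DecayLem} merges and sharpens the computations in Lemma 4.4, Corollary 4.5 and Proposition 4.7 of that paper. The link between such quotients and rates of decay is well known for parabolic equations \cite{FS,GM}. Our Lemma \ref{LimitLem} is a variant of the classical principle that the $\omega$-limit set of a precompact trajectory is connected \cite{Hale}, whose analog for sequences is due to A. Ostrowski \cite{Ostrowski}.

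Section \ref{prelim} contains the lemma on cluster points. Theorem \ref{InvItThm} is proved in Section \ref{IterSec}, and Theorem \ref{DNEthm} in Section \ref{EvolSec}.

\section{Preliminaries}\label{prelim}

We start with three standard facts. The first is
\begin{equation}\label{Poincare}
\lambda_p>0\qquad\text{and}\qquad\lambda_p\|u\|^p\le p\Phi(u)\quad(u\in X).
\end{equation}
Only the positivity needs comment. By compactness and lower semicontinuity, $p\Phi$ attains its infimum $\lambda_p$ over the unit sphere at some $u$. If $\Phi(u)$ were zero, $\Phi$ would vanish on the segment from $0$ to $u$, contrary to strict convexity. We make no further use of the convexity of $\Phi$.

The second is Euler's identity
\begin{equation}\label{Euler}
\langle\xi,u\rangle=p\Phi(u)\quad(\xi\in\partial\Phi(u)).
\end{equation}
Indeed, $\xi\in\partial\Phi(u)$ implies that $\Phi(u)$ is finite and that $t\mapsto t^p\Phi(u)-t\langle\xi,u\rangle$ is smallest on $(0,\infty)$ at $t=1$.

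The third is
\begin{equation}\label{jp}
\langle\xi,u\rangle=\|u\|^p\quad\text{and}\quad\langle\xi,y\rangle\le\|u\|^{p-1}\|y\|\qquad(\xi\in\Jp(u),\;y\in X).
\end{equation}
The equality is Euler's identity for $\frac1p\|\cdot\|^p$. For the inequality, divide $t\langle\xi,y\rangle\le\frac1p(\|u\|+t\|y\|)^p-\frac1p\|u\|^p$ by $t$ and let $t\rightarrow0^+$.

Both theorems will be deduced from the following lemma.

\begin{lem}\label{LimitLem}
Let $\lambda_p$ be simple and $L\in[0,\infty)$. Suppose that either
\begin{enumerate}[(i)]
\item $z:\N\rightarrow X$ satisfies $\|z(k)+z(k+1)\|\ge L$ for all $k$, or
\item $z:[0,\infty)\rightarrow X$ is continuous.
\end{enumerate}
If $\|z(t)\|\rightarrow L$ and $p\Phi(z(t))\rightarrow\lambda_pL^p$ as $t\rightarrow\infty$, then $z(t)$ converges to some $w$ with
\begin{equation}\label{wProps}
\|w\|=L\quad\text{and}\quad p\Phi(w)=\lambda_pL^p.
\end{equation}
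\end{lem}

\begin{proof}
The case $L=0$ is clear, so let $L>0$. For large $t$, $z(t)$ lies in the compact set $\{p\Phi\le\lambda_pL^p+1\}$, so $z$ has a cluster point $w$ as $t\rightarrow\infty$. Every cluster point satisfies \eqref{wProps}, by lower semicontinuity and \eqref{Poincare}, and is thus a minimizer of norm $L$. By simplicity, it equals $w$ or $-w$.

Let $B^+$ and $B^-$ be the open balls of radius $L/2$ centered at $w$ and $-w$; their closures are disjoint. By compactness, $z(t)\in B^+\cup B^-$ for all large $t$, and from then on $z$ cannot pass from one ball to the other. In case $(i)$ this is because $\|x+y\|<L$ whenever $x\in B^+$ and $y\in B^-$. In case $(ii)$ it is because intervals are connected. So $z$ has only one cluster point, and by compactness it converges.
\end{proof}

\section{Inverse Iteration}\label{IterSec}

We now follow the matrix computation, testing \eqref{InverseIt} first against $u_k$ and then against $u_{k-1}+\mu_pu_k$.

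\begin{proof}[Proof of Theorem \ref{InvItThm}]
Put $w_k:=\mu_p^ku_k$ and choose $\xi_k\in\partial\Phi(u_k)\cap\Jp(u_{k-1})$. By \eqref{Euler} and \eqref{jp},
$$
0\le p\Phi(u_k)=\langle\xi_k,u_k\rangle\le\|u_{k-1}\|^{p-1}\|u_k\|.
$$
Multiplying by $\mu_p^{kp}$, and using $\mu_p^{p-1}=\lambda_p$ and \eqref{Poincare}, we get
\begin{equation}\label{Squeeze}
\lambda_p\|w_k\|^p\le p\Phi(w_k)\le\lambda_p\|w_{k-1}\|^{p-1}\|w_k\|.
\end{equation}
Thus $\|w_k\|$ is nonincreasing, with a limit $L\ge0$, and $p\Phi(w_k)\rightarrow\lambda_pL^p$.

As $\langle\xi_k,u_k\rangle\ge0$, \eqref{jp} also gives
$$
\|u_{k-1}\|^p\le\langle\xi_k,u_{k-1}+\mu_pu_k\rangle\le\|u_{k-1}\|^{p-1}\|u_{k-1}+\mu_pu_k\|.
$$
It follows (trivially so if $u_{k-1}=0$) that
\begin{equation}\label{NoJump}
\|w_{k-1}+w_k\|\ge\|w_{k-1}\|\ge L.
\end{equation}
By Lemma \ref{LimitLem}, $w_k$ converges to some $w$ satisfying \eqref{wProps}. In particular, $\Phi(w_k)\rightarrow\Phi(w)<\infty$. If $w\neq0$, then $L>0$, $w$ is a minimizer, and
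\[
\frac{p\Phi(u_k)}{\|u_k\|^p}=\frac{p\Phi(w_k)}{\|w_k\|^p}\rightarrow\lambda_p,\qquad
\frac{\|u_{k-1}\|}{\|u_k\|}=\mu_p\frac{\|w_{k-1}\|}{\|w_k\|}\rightarrow\mu_p.\qedhere
\]
\end{proof}

\section{Curves of maximal slope}\label{EvolSec}

Let us recall the terminology. If $v:[0,\infty)\rightarrow X$ is locally absolutely continuous, its {\it metric derivative}
$$
|\dot v|(t):=\lim_{h\rightarrow0}\frac{\|v(t+h)-v(t)\|}{|h|}
$$
exists for almost every $t$ and is locally integrable (Theorem 1.1.2 of \cite{AGS}). The {\it local slope} of $\Phi$ at $u\in\dom(\Phi)$ is
$$
|\partial\Phi|(u):=\limsup_{y\rightarrow u}\frac{(\Phi(u)-\Phi(y))^+}{\|u-y\|}.
$$

\begin{defn}\label{CurveDef}
A locally absolutely continuous path $v:[0,\infty)\rightarrow X$ is a {\it $p$-curve of maximal slope for $\Phi$} if $\Phi\circ v$ is nonincreasing and
\begin{equation}\label{MaxSlope}
-(\Phi\circ v)'(t)\ge\frac1p|\dot v|^p(t)+\frac1q|\partial\Phi|^q(v(t))\quad(\text{a.e. }t>0).
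\end{equation}
\end{defn}

Monotonicity of the energy is part of the usual meaning of this notion (compare Definition 1.3.2 of \cite{AGS}). In \cite{HL} it is recorded directly after Definition 4.1 and used from then on. We will not need $\Phi\circ v$ to be absolutely continuous. It is enough to know Lebesgue's theorem that a nondecreasing real function $g$ is differentiable almost everywhere and satisfies $g(t)-g(s)\ge\int_s^tg'\,d\tau$ for $s\le t$.

Our only estimate says that the Rayleigh quotient bounds the decay rate of the energy from below.

\begin{lem}\label{DecayLem}
Let $v$ be a $p$-curve of maximal slope for $\Phi$ that starts in $\dom(\Phi)$ and never vanishes. Set
$$
\rho(t):=\left(\frac{p\Phi(v(t))}{\|v(t)\|^p}\right)^{\frac1{p-1}}\ge\mu_p.
$$
Then
\begin{equation}\label{Decay}
\frac1p\log\frac{\Phi(v(s))}{\Phi(v(t))}\ge(t-s)\rho(t),\quad0\le s\le t.
\end{equation}
\end{lem}

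\begin{proof}
1. Write $\phi=\Phi\circ v$, $r=\|v\|$, $a=|\dot v|$ and $b=|\partial\Phi|\circ v$. Both $\phi$ and $r$ are positive and finite. By the triangle inequality, $r$ is locally absolutely continuous and $|r'|\le a$ almost everywhere.

Fix a time $t$ at which $\phi'$ and $a$ exist and are finite and \eqref{MaxSlope} holds; then $b$ is finite at $t$ as well. Given $\epsilon>0$, we have
$$
\Phi(v(t))-\Phi(y)\le(b+\epsilon)\|v(t)-y\|
$$
for all $y$ near $v(t)$. Take first $y=v(t+h)$ and then $y=(1-h)v(t)$. Dividing by $h$, and letting $h\rightarrow0^+$ and then $\epsilon\rightarrow0^+$, we find
$$
-\phi'\le ab\qquad\text{and}\qquad p\phi\le br.
$$
The first of these and \eqref{MaxSlope} give $\frac1pa^p+\frac1qb^q\le-\phi'\le ab$. This is the case of equality in Young's inequality, so $-\phi'=ab$ and $b=a^{p-1}$. The second then gives $-\phi'\ge p\phi\,a/r$ and $\rho^{p-1}=p\phi/r^p\le(a/r)^{p-1}$. In summary,
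\begin{equation}\label{Chain}
-\frac{\phi'}{p\phi}\ge\frac ar\ge\max\left\{-\frac{r'}{r},\,\rho\right\}\quad\text{almost everywhere.}
\end{equation}

2. The function $-\frac1p\log\phi$ is nondecreasing, and $\log r$ is locally absolutely continuous. Integrating \eqref{Chain} over $[s,t]$ therefore yields
$$
\frac1p\log\frac{\phi(s)}{\phi(t)}\ge\log\frac{r(s)}{r(t)}\qquad\text{and}\qquad\frac1p\log\frac{\phi(s)}{\phi(t)}\ge\int_s^t\rho(\tau)\,d\tau.
$$
The first inequality says that $\phi/r^p$, and hence $\rho$, is nonincreasing. The second then implies \eqref{Decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DNEthm}]
If $v(t_0)=0$ for some $t_0$, then $\Phi(v(t))=0$ and so $v(t)=0$ for all $t\ge t_0$, and the theorem holds with $w=0$. Suppose then that $v$ never vanishes, and put $z(t):=e^{\mu_pt}v(t)$. Subtracting $(t-s)\mu_p$ from both sides of \eqref{Decay} gives
\begin{equation}\label{Excess}
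\frac1p\log\frac{\Phi(z(s))}{\Phi(z(t))}\ge(t-s)\big(\rho(t)-\mu_p\big)\ge0,\quad0\le s\le t.
\end{equation}
Thus $\Phi(z(t))$ is nonincreasing, with a limit $S\in[0,\infty)$. If $S=0$, then $z(t)\rightarrow0$ by \eqref{Poincare}, and again the theorem holds with $w=0$.

If $S>0$, choose $s=t-1$ in \eqref{Excess}. The left hand side tends to $0$ as $t\rightarrow\infty$, so $\rho(t)\rightarrow\mu_p$. That is,
$$
\frac{p\Phi(z(t))}{\|z(t)\|^p}=\frac{p\Phi(v(t))}{\|v(t)\|^p}\rightarrow\lambda_p.
$$
Consequently $\|z(t)\|\rightarrow L:=(pS/\lambda_p)^{1/p}>0$ and $p\Phi(z(t))\rightarrow\lambda_pL^p$. Since $z$ is continuous, Lemma \ref{LimitLem} shows that $z(t)$ converges to a minimizer $w$ with $\Phi(w)=S$.
\end{proof}

\begin{rem}
Simplicity entered only in Lemma \ref{LimitLem}, after the cluster points had been identified as minimizers. Suppose it is dropped, and that the rescaled solution does not tend to $0$. The proofs above still give the limits of all the quotients in Theorems \ref{InvItThm} and \ref{DNEthm}, and they show that cluster points exist and are minimizers. This recovers Remarks 3.7 and 4.11 of \cite{HL}. We do not address the conjecture made there that the full limits exist without simplicity.
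\end{rem}

\end{document}
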